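\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}
\usepackage[small]{titlesec}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\begin{document}

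\title{Optimal ADI shifts: Convexity, uniqueness and computation in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The choice of shifts in ADI methods for Riccati, Lyapunov and Sylvester equations is studied. For complex spectra the best $k$ shifts solve Zolotarev's third problem, a nonconvex rational minimax problem. It is shown that a change of variables makes this problem quasiconvex whenever the two spectral sets are separated by a line or a circle, as they are for stable Lyapunov equations and for Riccati equations. The optimal shifts are unique, every local minimizer is global, and semidefinite programming solves the problem to any accuracy in polynomial time. The same holds for nonnormal matrices with disjoint numerical ranges. Quasiconvexity and uniqueness are also proved for the actual error of Riccati ADI in a suitable norm. For separated sets the Zolotarev bound on the singular values of the solution is attained exactly. Without separation there can be exponentially many optimal shift sets, and the problem is NP-hard.
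\end{abstract}

\section{Introduction}
Let $A\in\C^{n\times n}$, $B\in\C^{n\times m}$ and $C\in\C^{p\times n}$ with $(A,B)$ stabilizable and $(C,A)$ detectable, and let $X$ be the stabilizing solution of the algebraic Riccati equation
\begin{equation}\label{eq:are}
0=\cR(X)\coloneqq A^*X+XA+C^*C-XBB^*X .
\end{equation}
For large sparse $A$ the Riccati ADI methods \cite{LS,RADI,BF} approximate $X$ by a matrix $X_s$ of low rank. They need one shifted linear solve for each entry of a list $s=\{\mu_1,\dots,\mu_k\}$ of shifts in the right half-plane. Bertram and Faßbender \cite{BF} showed that $X_s$ is determined by the rational Krylov subspace with poles $s$, and that the solves for several shifts can run in parallel. This leaves the choice of $s$, and they note the lack of a strategy that provides several shifts at once.

The question of which $k$ shifts are best is much older than Riccati ADI. For a Sylvester equation with left-hand side $MX-XN$, $k$ ADI steps leave the error $r(M)Xr(N)^{-1}$. Here $r$ is a rational function of type $(k,k)$ whose zeros and poles are the shifts. The \emph{ADI parameter problem} is to minimize the norm of this error map,
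\begin{equation}\label{eq:adi}
Z_k\coloneqq\inf_r\zeta(r),\qquad \zeta(r)\coloneqq\|r(M)\|\,\|r(N)^{-1}\| .
\end{equation}
For normal matrices with spectra in compact sets $\cE$ and $\cF$ this leads to Zolotarev's third problem
\begin{equation}\label{eq:zol}
Z_k(\cE,\cF)=\inf_r\frac{\max_{z\in\cE}|r(z)|}{\min_{z\in\cF}|r(z)|}.
\end{equation}
Lyapunov equations correspond to $M=A^*$ and $N=-M^*$. For \eqref{eq:are} the closed-loop matrix takes the place of $A$. Zolotarev solved \eqref{eq:zol} for real intervals in 1877. Nonsymmetric matrices require complex sets \cite{W88}, and the work on this case falls into three groups.

Exact solutions are known for special sets, such as discs, elliptic function domains and, for very small $k$, rectangles \cite{EW,S91,S92}. For general sets, potential theory gives the asymptotic behaviour of $Z_k$ and shifts that attain it \cite{Bagby,Gonchar}. Faber rational functions give nonasymptotic bounds \cite{RTW}. These two groups do not provide the optimum for a given $k$ and given general sets.

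The third group consists of numerical methods. It contains the algorithm of Istace and Thiran \cite{IT}, direct search \cite{Sabino} and the AAA--Lawson method of Trefethen and Wilber \cite{TW}; see \cite{BW} for a recent account. None of them comes with a guarantee of finding a global minimizer. In complex rational minimax approximation even uniqueness generally fails \cite{SV}. Large-scale codes rely on heuristics \cite{Penzl,BKS,RADI,Ku}.

We ask three questions. Are the optimal shifts unique? Can a local method end in a nonoptimal minimum? Can the optimum be computed efficiently?

All three are settled here for arbitrary compact sets that are separated by a line or a circle, and for arbitrary matrices with disjoint numerical ranges. The optimal shifts are unique and there is no other local minimizer (Theorem~\ref{thm:main}). For real data they come in conjugate pairs. For finite sets, polygons and matrices, shifts within a factor $1+\varepsilon$ of the optimum can be computed in time polynomial in the input length, $k$ and $\log(1/\varepsilon)$ (Theorem~\ref{thm:poly}). The same convex structure is present in the actual error of Riccati ADI (Theorem~\ref{thm:ric}). Further, the first-order optimality condition for \eqref{eq:zol} is sufficient, and the singular value bound of Beckermann and Townsend \cite{BT} is attained (Theorem~\ref{thm:char}). If separation is dropped, uniqueness fails and the problem is NP-hard (Theorem~\ref{thm:hard}).

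The idea is to take as unknowns the squared moduli of the numerator and denominator of $r$ on the separating line. This substitution is familiar from filter design \cite{WBV}, where the constraints lie on that line and become linear. Here they lie off the line, and the point is that they remain convex. Our basic inequality is a relative of the minimum energy delay property of minimum-phase filters \cite{OS}. Semidefinite conditions for complex rational approximation go back to Ruttan \cite{Ruttan}, as sufficient conditions for optimality. The relaxation used here is always exact. We know of no earlier convexity or uniqueness theorem for \eqref{eq:adi} or \eqref{eq:zol} in this generality.

Section~\ref{sec:factor} contains the inequality for spectral factors. Convexity, existence and uniqueness follow in Section~\ref{sec:unique}, and the algorithm in Section~\ref{sec:alg}. Section~\ref{sec:disc} treats sets without separation and some variants. Section~\ref{sec:concl} concludes.

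\subsection{Notation}
The open right and left half-planes are $\C_+$ and $\C_-$. The space of polynomials of degree at most $k$ is $\Pi_k$, and $\|\ff\|$ is the Euclidean norm of the coefficients of $\ff\in\Pi_k$. For a rational function put $f^\#(z)=\overline{f(-\bar z)}$, so that $f^\#=\bar f$ on the imaginary axis. Roots and shifts are counted with multiplicity, and their order is ignored. Operators carry the operator norm and the semidefinite order. Singular values are denoted by $\sigma_1\ge\sigma_2\ge\cdots$.

\section{Spectral factors and dissipative operators}\label{sec:factor}
Matrices and compact sets can be treated together by working with bounded operators on a Hilbert space.

\begin{definition}
A bounded operator $M$ is \emph{dissipative} if $M+M^*\le-2\delta I$ for some $\delta>0$.
\end{definition}

A compact set $\cE\subset\C_-$ is identified with a diagonal operator $M$ whose entries are dense in $\cE$. This operator is dissipative, $\|f(M)\|=\max_{\cE}|f|$ holds, and the operator inequalities below become pointwise inequalities on $\cE$.

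We use von Neumann's inequality for matrix-valued functions \cite{Paulsen}: if $\|T\|\le1$ and $\Theta$ is holomorphic near the closed unit disc, then the operator matrix $\Theta(T)$ has norm at most $\max_{|z|\le1}\|\Theta(z)\|$. For dissipative $M$ and large $c>0$ we have
\[
\|M+cI\|^2\le\|M\|^2-2c\delta+c^2<c^2 .
\]
Hence there is a compact disc $\mathbb{D}_M\subset\C_-$ with centre $-c$ such that
\begin{equation}\label{eq:vn}
\|\Theta(M)\|\le\max_{z\in\mathbb{D}_M}\|\Theta(z)\|
\end{equation}
for every matrix-valued $\Theta$ that is holomorphic in $\C_-$.

\begin{definition}
Let $\cP_k$ be the convex cone of all nonzero $P\in\Pi_{2k}$ that are nonnegative on the imaginary axis. The \emph{spectral factors} of $P\in\cP_k$ are the polynomials $P_\pm\in\Pi_k$ such that
\[
P=P_-P_+,\qquad P_-=P_+^\#,\qquad P_+\text{ has no root in }\C_- .
\]
\end{definition}

The roots of $P$ are symmetric about the imaginary axis, and those on the axis have even multiplicity. So the spectral factors exist and are unique up to a unimodular constant. The next lemma says that they are the smallest and the largest among all representations of $P$ as a sum of squares.

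\begin{lemma}\label{lem:key}
Let $\ff_1,\dots,\ff_d\in\Pi_k$ be not all zero and let $P=\sum_i\ff_i\ff_i^\#$. If $M$ is dissipative, then
\begin{equation}\label{eq:keyM}
P_-(M)P_-(M)^*\le\sum_i\ff_i(M)\ff_i(M)^*\le\vartheta\,P_+(M)P_+(M)^*
\end{equation}
with some $\vartheta\le1$. One can take $\vartheta<1$ unless all $\ff_i$ are constant multiples of $P_+$.
\end{lemma}
\begin{proof}
The rational functions $\varphi_i=\ff_i/P_+$ and $\psi_i=\ff_i^\#/P_+$ have no poles in $\C_-$. On the imaginary axis they satisfy $\sum_i|\varphi_i|^2=\sum_i|\psi_i|^2=1$, so they have no poles there or at infinity. By the maximum principle both sums are at most one in $\C_-$. By \eqref{eq:vn} the row with entries $\varphi_i(M)$ and the column with entries $\psi_i(M)$ are contractions.

The identity $P_-=P/P_+=\sum_i\ff_i\psi_i$ writes $P_-(M)$ as the row $[\ff_1(M),\dots,\ff_d(M)]$ times a contraction. This gives the first inequality. For the second, let $\vartheta$ be the maximum of $\sum_i|\varphi_i|^2$ on $\mathbb{D}_M$. Then $\sum_i\varphi_i(M)\varphi_i(M)^*\le\vartheta I$. Multiply by $P_+(M)$ from the left and by its adjoint from the right.

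If $\vartheta=1$, the subharmonic function $\sum_i|\varphi_i|^2$ has an interior maximum and is constant. Its Laplacian $4\sum_i|\varphi_i'|^2$ then vanishes, so all $\varphi_i$ are constant.
\end{proof}

Two variants will be needed. If $-N$ is dissipative, the substitution $z\mapsto-z$ gives
\begin{equation}\label{eq:keyN}
P_+(N)P_+(N)^*\le\sum_i\ff_i(N)\ff_i(N)^*\le\vartheta\,P_-(N)P_-(N)^*,
\end{equation}
with $\vartheta<1$ unless all $\ff_i$ are constant multiples of $P_-$. If $M$ is a stable matrix and $T\ge0$ satisfies $MT+TM^*\le0$, then
\begin{equation}\label{eq:keyT}
P_-(M)TP_-(M)^*\le\sum_i\ff_i(M)T\ff_i(M)^*\le\vartheta\,P_+(M)TP_+(M)^* .
\end{equation}
Indeed, if $MT+TM^*<0$, then $T>0$ and Lemma~\ref{lem:key} applies to $T^{-1/2}MT^{1/2}$, including the statement on $\vartheta<1$. The general case, with $\vartheta=1$, follows by adding $\epsilon T_0$ with $MT_0+T_0M^*=-I$ and letting $\epsilon\to0$.

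\section{Existence and uniqueness of the optimal shifts}\label{sec:unique}
Let $M$ and $-N$ be dissipative. For sets this means $\cE\subset\C_-$ and $\cF\subset\C_+$. Matrices with disjoint numerical ranges are brought into this position by an affine map. Sets lying strictly on opposite sides of a line or a circle are brought into it by a Möbius map, which leaves \eqref{eq:zol} unchanged. In particular any two disjoint compact convex sets are covered.

The infimum in \eqref{eq:adi} is taken over $r=\fp/\fq$ with $\fp,\fq\in\Pi_k$ and invertible $\fq(M)$ and $\fp(N)$, where $r(N)^{-1}$ stands for $\fq(N)\fp(N)^{-1}$. Let $t>0$. If $\zeta(r)\le t$, then a constant multiple of $r$ satisfies $\|r(M)\|^2\le t$ and $\|r(N)^{-1}\|^2\le t$. These two bounds are equivalent to
\begin{equation}\label{eq:quad}
\fp(M)\fp(M)^*\le t\,\fq(M)\fq(M)^*,\qquad
\fq(N)\fq(N)^*\le t\,\fp(N)\fp(N)^* ,
\end{equation}
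and conversely they imply $\zeta(r)\le t$. The inequalities \eqref{eq:quad} are not convex in $(\fp,\fq)$. However, nothing is gained when each square is replaced by a sum of squares.

\begin{lemma}\label{lem:round}
Let $\fp_i,\fq_i\in\Pi_k$ be two finite families, neither identically zero, with
\begin{equation}\label{eq:sos}
\begin{split}
\sum_i\fp_i(M)\fp_i(M)^*&\le t\sum_i\fq_i(M)\fq_i(M)^*,\\
\sum_i\fq_i(N)\fq_i(N)^*&\le t\sum_i\fp_i(N)\fp_i(N)^* .
\end{split}
\end{equation}
Put $P=\sum_i\fp_i\fp_i^\#$ and $Q=\sum_i\fq_i\fq_i^\#$. Then $(\fp,\fq)=(P_-,Q_+)$ satisfies \eqref{eq:quad}. Moreover $\zeta(P_-/Q_+)<t$, unless all $\fp_i$ are constant multiples of $P_-$ and all $\fq_i$ are constant multiples of $Q_+$.
\end{lemma}
\begin{proof}
The operators $Q_+(M)$ and $P_-(N)$ are invertible. Apply \eqref{eq:keyM} to both sides of the first inequality in \eqref{eq:sos}, and \eqref{eq:keyN} to both sides of the second. This yields
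\begin{align*}
P_-(M)P_-(M)^*&\le t\vartheta\,Q_+(M)Q_+(M)^*,\\
Q_+(N)Q_+(N)^*&\le t\vartheta'P_-(N)P_-(N)^*
\end{align*}
with $\vartheta,\vartheta'\le1$. Outside the stated exception one of these factors is less than one.
\end{proof}

\begin{theorem}\label{thm:main}
Let $M$ and $-N$ be dissipative and let $k\ge1$.
\begin{enumerate}
\item The infimum $Z_k$ is attained. For $t>0$ the set of all $(P,Q)\in\cP_k\times\cP_k$ for which $(P_-,Q_+)$ satisfies \eqref{eq:quad} is convex. It is nonempty if and only if $t\ge Z_k$.
\item If $Z_k>0$, the minimizer is unique up to a constant factor. It has the form
\begin{equation}\label{eq:r}
r(z)=\prod_{i=1}^k\frac{z-\alpha_i}{z-\mu_i},\qquad \alpha_i\in\C_-,\quad\mu_i\in\C_+ .
\end{equation}
\item Every local minimizer of $\zeta$ as a function of $(\alpha,\mu)\in\C_-^k\times\C_+^k$ is a global minimizer of \eqref{eq:adi}.
\end{enumerate}
\end{theorem}
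\begin{proof}
By Lemma~\ref{lem:round} with one term, it suffices to consider pairs in which $\fp$ has no root in $\C_+$ and $\fq$ has no root in $\C_-$. Under the normalization $\|\fp\|=\|\fq\|=1$ these pairs form a compact set by Hurwitz's theorem. On it $\fq(M)$ and $\fp(N)$ are invertible and $\zeta$ is continuous. So the minimum is attained, and the set in the first statement is nonempty exactly for $t\ge Z_k$. This set is a cone. It is closed under addition by Lemma~\ref{lem:round} with two terms.

Let $\fp_0/\fq_0$ and $\fp_1/\fq_1$ be minimizers, scaled to satisfy \eqref{eq:quad} with $t=Z_k>0$. Adding the inequalities gives \eqref{eq:sos}. A value below $Z_k$ is impossible, so Lemma~\ref{lem:round} shows that $\fp_0,\fp_1$ are proportional to $P_-$ and $\fq_0,\fq_1$ are proportional to $Q_+$. This proves uniqueness and places the zeros and poles in the closed half-planes.

Suppose that $\fp_0$ has a root $\mathrm{i}\omega$ on the imaginary axis or degree less than $k$. Put $h(z)=1/(z-\mathrm{i}\omega)$ in the first case and $h(z)=z$ in the second. Then $(1+\tau h)\fp_0\in\Pi_k$, and $h(M)$ and $-h(N)$ are dissipative. For small $\tau>0$ it follows that $\|I+\tau h(M)\|<1$ and $\|(I+\tau h(N))^{-1}\|\le1$. The factor $1+\tau h$ therefore reduces $\zeta$, a contradiction. The poles are treated in the same way after replacing $(M,N,r(z))$ by $(-N,-M,1/r(-z))$. This proves \eqref{eq:r}.

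Finally let $\fp_0/\fq_0$ be of the form \eqref{eq:r} with value $t>Z_k$, and let $\fp_1/\fq_1$ be a minimizer. Scale both to satisfy \eqref{eq:quad} with this $t$. Apply Lemma~\ref{lem:round} to the families $(\fp_0,\tau\fp_1)$ and $(\fq_0,\tau\fq_1)$. The two functions are not proportional, so for every $\tau>0$ we obtain a function with value less than $t$. As $\tau\to0$, the polynomials $P$ and $Q$ tend to $\fp_0\fp_0^\#$ and $\fq_0\fq_0^\#$. These have degree $2k$ and no imaginary roots. Hence the zeros and poles of $P_-/Q_+$ tend to those of $\fp_0/\fq_0$, which is thus not a local minimizer.
\end{proof}

The case $Z_k=0$ occurs exactly when a nonzero polynomial in $\Pi_k$ annihilates $M$ or $N$. For sets this means that $\cE$ or $\cF$ has at most $k$ points.

Uniqueness forces the optimal shifts to share the symmetries of the data. For shifts $s=\{\mu_1,\dots,\mu_k\}\subset\C_+$ write
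\[
b_s(z)=\prod_{i=1}^k\frac{z+\bar\mu_i}{z-\mu_i}.
\]

\begin{corollary}\label{cor:sym}
Let $Z_k>0$.
\begin{enumerate}
\item If $N=-M^*$, then $Z_k=\min_s\|b_s(M)\|^2$. This problem has exactly one local minimizer $s$.
\item If $M$ and $N$ are real matrices, or if $\cE$ and $\cF$ are symmetric about the real axis, then the optimal zeros and poles are closed under conjugation.
\end{enumerate}
\end{corollary}
\begin{proof}
In the first case $r\mapsto1/r^\#$ preserves $\zeta$, so the minimizer has $\alpha_i=-\bar\mu_i$. Also $\zeta(b_s)=\|b_s(M)\|^2$. In the last part of the preceding proof we may then take $\fp_i=\fq_i^\#$. This gives $P=Q$, so the descent path consists of functions $b_s$. In the second case $r(z)\mapsto\overline{r(\bar z)}$ preserves $\zeta$.
\end{proof}

Thus the restriction to conjugate pairs, which is needed for real arithmetic \cite{RADI,BF}, costs nothing.

\subsection{The error of Riccati ADI}\label{sec:ric}
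We now turn from the norm of the error map to the error for one given equation \eqref{eq:are}. Starting from $X_0=0$ and $R_0=C^*$, a Riccati ADI step with shift $\mu\in\C_+$ reads
\begin{equation}\label{eq:radi}
\begin{aligned}
V&=(A^*-X_jBB^*-\mu I)^{-1}R_j,& Y&=(I+V^*BB^*V)/(2\Real\mu),\\
X_{j+1}&=X_j+VY^{-1}V^*,& R_{j+1}&=R_j+VY^{-1},
\end{aligned}
\end{equation}
and $\cR(X_j)=R_jR_j^*$ holds \cite{RADI,BF}.

In this subsection $M=A^*-XBB^*$. This matrix is stable but need not be dissipative. Let $L\ge0$ solve $M^*L+LM+BB^*=0$. For Hermitian $\Delta$ we have
\begin{equation}\label{eq:res}
\cR(X-\Delta)=-(M\Delta+\Delta M^*+\Delta BB^*\Delta).
\end{equation}
On the convex set of Hermitian $\Delta$ with $L^{1/2}\Delta L^{1/2}<I$ define
\[
\Phi(\Delta)=(I-\Delta L)^{-1}\Delta .
\]
The inverse map $S\mapsto(I+SL)^{-1}S$ is defined on the convex set $L^{1/2}SL^{1/2}>-I$. The derivatives of both maps are congruences, so both preserve the semidefinite order. From \eqref{eq:res} and the equation for $L$ we get
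\begin{equation}\label{eq:lin}
M\Phi(\Delta)+\Phi(\Delta)M^*=-(I-\Delta L)^{-1}\,\cR(X-\Delta)\,(I-L\Delta)^{-1}.
\end{equation}

\begin{definition}
A matrix $W>0$ with $\cR(X-W)>0$ is called an \emph{admissible weight}.
\end{definition}

For such a weight \eqref{eq:res} gives $M^*(W^{-1}-L)+(W^{-1}-L)M<0$. Hence $W^{-1}>L$, and $W$ lies in the domain of $\Phi$.

An admissible weight $W>X$ always exists. Choose $K$ with $A-KC$ stable, and let $Y_0>0$ solve $(A-KC)^*Y_0+Y_0(A-KC)=-I$. Then
\[
\cR(-\tau Y_0)\ge\tau I-\tau^2Y_0(KK^*+BB^*)Y_0>0
\]
for small $\tau>0$, so $W=X+\tau Y_0$ is admissible. In particular $X$ lies in the domain of $\Phi$. The matrix $S\coloneqq\Phi(X)\ge0$ satisfies $MS+SM^*\le0$ by \eqref{eq:lin}.

The map $\Phi$ turns Riccati ADI into a linear iteration. A relation of this kind underlies the convergence analysis in \cite{LS}. We verify the form needed here.

\begin{lemma}\label{lem:lin}
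The result $X_s$ of \eqref{eq:radi} with shifts $s$ satisfies
\begin{equation}\label{eq:err}
\Phi(X-X_s)=b_s(M)\,S\,b_s(M)^* .
\end{equation}
\end{lemma}
\begin{proof}
Consider one step, with $a=\Real\mu$, $\Delta=X-X_j$ and $\Delta'=X-X_{j+1}$. Since $\Delta'\le\Delta\le X$, both lie in the domain of $\Phi$. Put
\begin{gather*}
M_j=M+\Delta BB^*,\qquad \tilde L=L(I-\Delta L)^{-1}\ge0,\\
\tilde V=(I-\Delta L)^{-1}V,\qquad \tilde R=(I-\Delta L)^{-1}R_j,\qquad U=I-R_j^*\tilde LV .
\end{gather*}
Equation \eqref{eq:res} and the equation for $L$ give
\[
(I-\Delta L)M=M_j(I-\Delta L)-R_jR_j^*L,\qquad
M_j^*\tilde L+\tilde LM_j+BB^*=\tilde LR_jR_j^*\tilde L .
\]
Multiply the first identity by $\tilde V$ from the right, and the second by $V^*$ and $V$. With $(M_j-\mu I)V=R_j$ this yields
\[
(M-\mu I)\tilde V=\tilde RU,\qquad U^*U=2a\,(Y+V^*\tilde LV)>0 .
\]
By the Sherman--Morrison--Woodbury formula,
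\[
\Phi(\Delta)-\Phi(\Delta')=\tilde V(Y+V^*\tilde LV)^{-1}\tilde V^*
=2a\,(M-\mu I)^{-1}\tilde R\tilde R^*(M-\mu I)^{-*}.
\]
By \eqref{eq:lin} we have
\[
2a\tilde R\tilde R^*=(M-\mu I)\Phi(\Delta)(M-\mu I)^*-(M+\bar\mu I)\Phi(\Delta)(M+\bar\mu I)^* .
\]
Hence $\Phi(\Delta')=b_{\{\mu\}}(M)\Phi(\Delta)b_{\{\mu\}}(M)^*$, and induction completes the proof.
\end{proof}

In particular $X_s\le X$. For exceptional shifts at which a matrix in \eqref{eq:radi} is singular, \eqref{eq:err} defines $X_s$ by continuity.

If $X>0$ and $s$ is used cyclically, then \eqref{eq:err} shows that the asymptotic error reduction per cycle is $\max|b_s|^2$ over the spectrum of $M$. So Corollary~\ref{cor:sym}, applied to this finite set, covers the best cyclic shifts. For the error after exactly $k$ steps, fix an admissible weight and let
\[
e(s)=\|W^{-1/2}(X-X_s)W^{-1/2}\| .
\]
For $Q\in\cP_k$ let $s(Q)$ be the list of its roots in $\C_+$.

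\begin{theorem}\label{thm:ric}
For $0<\sigma\le1$ the set $\{Q\in\cP_k: e(s(Q))\le\sigma\}$ is convex. The minimum of $e$ over all lists of at most $k$ shifts is attained. If it lies in $(0,1]$, the minimizer is unique and consists of exactly $k$ shifts. Every local minimizer $s\in\C_+^k$ with $e(s)\le1$ is global.
\end{theorem}
\begin{proof}
By \eqref{eq:res} we have $\cR(X-\sigma W)\ge\sigma\cR(X-W)>0$. So $T_\sigma=\Phi(\sigma W)$ satisfies $MT_\sigma+T_\sigma M^*<0$ by \eqref{eq:lin}. The bound $e(s)\le\sigma$ means $X-X_s\le\sigma W$, which by Lemma~\ref{lem:lin} is equivalent to
\begin{equation}\label{eq:level}
b_s(M)Sb_s(M)^*\le T_\sigma .
\end{equation}
If \eqref{eq:level} is strict, then $e(s)<\sigma$ by continuity. The function $b_{s(Q)}$ is a unimodular multiple of $Q_-/Q_+$. Hence for $s=s(Q)$ the inequality \eqref{eq:level} reads $Q_-(M)SQ_-(M)^*\le Q_+(M)T_\sigma Q_+(M)^*$.

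Now suppose that $\fq_i\in\Pi_k$, not all zero, satisfy
\begin{equation}\label{eq:ricsos}
\sum_i\fq_i^\#(M)S\fq_i^\#(M)^*\le\sum_i\fq_i(M)T_\sigma\fq_i(M)^*,
\end{equation}
and let $Q=\sum_i\fq_i\fq_i^\#$. Apply the first inequality of \eqref{eq:keyT} to the $\fq_i^\#$ and $S$, and the second to the $\fq_i$ and $T_\sigma$. We obtain $e(s(Q))\le\sigma$, with strict inequality unless all $\fq_i$ are multiples of $Q_+$. This is the analogue of Lemma~\ref{lem:round}.

Taking two terms proves convexity, and with $\sigma$ equal to the minimum it proves uniqueness. If $\fq_0$ belongs to $k$ shifts with a nonminimal value $\sigma$ and $\fq_1$ to better shifts, then the families $(\fq_0,\tau\fq_1)$ give arbitrarily close shifts with a value less than $\sigma$. The minimum is attained because $\fq^\#(M)\fq(M)^{-1}$ is continuous on the compact set of all $\fq\in\Pi_k$ with $\|\fq\|=1$ and no root in $\C_-$.

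Finally, \eqref{eq:keyT} with the single polynomial $z+\bar\mu$ gives $b_{\{\mu\}}(M)T_\sigma b_{\{\mu\}}(M)^*<T_\sigma$. So an additional shift makes \eqref{eq:level} strict, and the minimizer uses all $k$ shifts.
\end{proof}

\begin{remark}
If $W\ge X$, then $e\le1$ for all shifts and the theorem applies without restriction. For dissipative $A$ one can take $W=X+\tau I$ with $\tau>0$ and $\tau BB^*<-(A+A^*)$. If the closed-loop matrix is dissipative, then $W=\tau I$ is admissible for small $\tau$, and $\tau e(s)=\|X-X_s\|$. For $B=0$ every $\tau>0$ is then allowed. If the data and $W$ are real, uniqueness again gives conjugate pairs.
\end{remark}

\subsection{Optimality conditions and singular values}
We return to compact sets $\cE\subset\C_-$ and $\cF\subset\C_+$, each with more than $k$ points. For normal matrices $M,N$ with spectra in $\cE,\cF$ and any $X$ with $\operatorname{rank}(MX-XN)\le1$, Beckermann and Townsend \cite[Thm.~2.1]{BT} proved
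\begin{equation}\label{eq:bt}
\sigma_{k+1}(X)\le Z_k(\cE,\cF)\,\sigma_1(X).
\end{equation}
We show that equality occurs. The tool is a count of zeros of the type known for Schmidt vectors of Hankel operators \cite{AAK} and of embeddings of Hardy spaces \cite{FM}.

\begin{lemma}\label{lem:index}
Let $M$ and $-N$ be dissipative matrices with $MX-XN=uv^{\mathsf T}$, and let $XX^*x=x\ne0$. If the polynomial $\det(zI-M)\,x^*(zI-M)^{-1}u$ has exactly $j$ roots in $\C_+$, then $\sigma_{j+1}(X)=1$.
\end{lemma}
\begin{proof}
With $\Omega=XX^*-I$ and $w=X\bar v$ we have
\[
M\Omega+\Omega M^*=X(N+N^*)X^*-(M+M^*)+uw^*+wu^* .
\]
Thus $\Real(\xi^*\Omega M^*\xi)>0$ for all nonzero $\xi\perp u$. Since $\Omega x=0$, it follows that $u^*x\ne0$.

Let $T$ be the map on $u^\perp$ given by $M^*$ followed by the projection onto $u^\perp$ along $x$. Then $\Real(\xi^*\Omega T\xi)>0$ for all nonzero $\xi\in u^\perp$. By the inertia theorem \cite{OSch}, the number of eigenvalues of $T$ in $\C_+$ equals the number of positive squares of $\Omega$ on $u^\perp$. This is the number of singular values of $X$ that exceed one. Cramer's rule for the splitting $\operatorname{span}\{x\}\oplus u^\perp$ gives
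\[
(u^*x)\det(zI-T)=\det(zI-M^*)\,u^*(zI-M^*)^{-1}x .
\]
So this number is $j$.
\end{proof}

\begin{theorem}\label{thm:char}
For $r=\fp/\fq$ of the form \eqref{eq:r} the following are equivalent.
\begin{enumerate}
\item[(a)] $\zeta(r)=Z_k(\cE,\cF)$.
\item[(b)] There are finitely many points $a_i\in\cE$ where $|r|$ is maximal on $\cE$, points $c_j\in\cF$ where $|r|$ is minimal on $\cF$, and positive weights with $\sum_i\omega_i=\sum_j\omega_j'=1$, such that
\[
h(z)=\sum_i\frac{\omega_i}{z-a_i}-\sum_j\frac{\omega_j'}{z-c_j}
\]
vanishes at all roots of $\fp\fq$, with at least their multiplicities.
\item[(c)] There are diagonal matrices $M,N$ with entries in $\cE,\cF$ and a matrix $X$ with $\operatorname{rank}(MX-XN)=1$ and $\sigma_{k+1}(X)=\zeta(r)\sigma_1(X)$.
\end{enumerate}
In particular the bound \eqref{eq:bt} is attained.
\end{theorem}
\begin{proof}
By \eqref{eq:bt}, (c) implies (a).

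That (a) implies (b) is the local Kolmogorov condition, cf.\ \cite{IT}. Let $\cE_0$ and $\cF_0$ be the two sets of extremal points. They contain no root of $\fp\fq$. Consider point evaluations as functionals on the space $\Pi_{2k}/(\fp\fq)$, which contains the constants. Suppose that the convex hulls of the evaluations on $\cE_0$ and on $\cF_0$ were disjoint. Then some $g$ in this space would have $\Real g<0$ on $\cE_0$ and $\Real g>0$ on $\cF_0$. As $\fp$ and $\fq$ are coprime, $g=\fp_1/\fp-\fq_1/\fq$ with $\fp_1,\fq_1\in\Pi_k$. Near $\cE_0\cup\cF_0$ we have
\[
\frac{\fp+\tau\fp_1}{\fq+\tau\fq_1}=r\,(1+\tau g+O(\tau^2)),
\]
so a small $\tau>0$ would reduce $\zeta$. The convex hulls therefore meet. Testing a common element on the partial fractions with poles at the roots of $\fp\fq$ gives (b).

Assume (b) with distinct points $a_1,\dots,a_d$ and $c_1,\dots,c_l$. The function $(1-z^2)h(z)$ has positive real part on the imaginary axis, and so has its limit $\sum_j\omega_j'c_j-\sum_i\omega_ia_i$ at infinity. By the argument principle $h$ has $d-1$ zeros in $\C_-$ and $l-1$ zeros in $\C_+$.

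Consider any factorization $h=gf$ in which $g$ has the poles $a_i$ and $d-1$ of the zeros, while $f$ has the poles $c_j$ and the other zeros. Define
\[
x_i=\sqrt{\omega_i},\quad y_j=\sqrt{\omega_j'},\quad
u_i=\frac{x_i}{f(a_i)},\quad v_j=-\frac{y_j}{g(c_j)},\quad
X_{ij}=\frac{u_iv_j}{a_i-c_j}.
\]
Then $MX-XN=uv^{\mathsf T}$ with $M=\diag(a_i)$ and $N=\diag(c_j)$. Comparing residues gives
\[
g(z)=\sum_i\frac{x_iu_i}{z-a_i},\qquad f(z)=\sum_j\frac{y_jv_j}{z-c_j},
\]
and hence $Xy=x$ and $X^*x=y$. By Lemma~\ref{lem:index}, $\sigma_{\nu+1}(X)=1$, where $\nu$ is the number of zeros of $g$ in $\C_+$.

First let $g$ have all the zeros in $\C_-$. The resulting $X$ has $\sigma_1(X)=1$. By (b), $h=(g/r)(fr)$ is a second factorization of the required kind, now with $\nu=k$. It produces $X'=r(M)^{-1}Xr(N)$, so $\sigma_{k+1}(X')=1$. Since $|r|$ is constant on the $a_i$ and on the $c_j$, the matrices $X'$ and $X/\zeta(r)$ have the same singular values. This proves (c).
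\end{proof}

Thus, in the worst case over normal matrices with spectra in $\cE$ and $\cF$, no approximation of rank $k$ is more accurate than ADI with the optimal shifts.

\begin{remark}
For $\cF=-\overline{\cE}$ the weights in (b) can be averaged with their mirror images. Then $c_i=-\bar a_i$, the function $h$ is positive on the imaginary axis, and we may take $f=g^\#$. This gives $v=-\bar u$, so the extremal matrix solves the Lyapunov equation $MX+XM^*+uu^*=0$.
\end{remark}

\section{Computation of the optimal shifts}\label{sec:alg}
Sums of squares are parametrized by Gram matrices. For a Hermitian matrix $G=(G_{jl})_{j,l=0}^k$ put
\[
\cK_G(M)=\sum_{j,l}G_{jl}M^j(M^*)^l,\qquad P_G(z)=\sum_{j,l}G_{jl}z^j(-z)^l .
\]
Let $G=\sum_ig_ig_i^*$, and let $\ff_i$ have the coefficient vector $g_i$. Then $\cK_G(M)=\sum_i\ff_i(M)\ff_i(M)^*$ and $P_G=\sum_i\ff_i\ff_i^\#$. By Lemma~\ref{lem:round}, a number $t>0$ satisfies $t\ge Z_k$ if and only if there are nonzero $G,H\ge0$ with
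\begin{equation}\label{eq:lmi}
\cK_G(M)\le t\,\cK_H(M),\qquad \cK_H(N)\le t\,\cK_G(N).
\end{equation}
These conditions are linear in $(G,H)$. For finite sets they consist of one scalar inequality per point. Define the margin
\[
m_t(G,H)=\min\bigl\{\lambda_{\min}(t\cK_H(M)-\cK_G(M)),\ \lambda_{\min}(t\cK_G(N)-\cK_H(N))\bigr\},
\]
where for a set $\lambda_{\min}$ is the minimum over its points. It is concave on
\[
\mathcal{D}=\{(G,H):G,H\ge0,\ \tr G+\tr H\le1\}.
\]
Bisection in $t$ leads to Algorithm~\ref{alg:main}.

\begin{algorithm}[t]
\caption{Optimal ADI shifts}\label{alg:main}
\begin{algorithmic}[1]
\Require $M,N$ or $\cE,\cF$, number of steps $k$, tolerance $\eta$
\Ensure zeros $\alpha_i$ and poles $\mu_i$
\State set $t_-=0$, $t_+=2$, $\hat G=\hat H=\diag(1/2,0,\dots,0)$
\While{$t_+-t_->\eta$}
\State set $t=(t_-+t_+)/2$ and maximize $m_t(G,H)$ over $\mathcal D$
\State if the margin is positive, set $t_+=t$ and $(\hat G,\hat H)=(G,H)$, else set $t_-=t$
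\EndWhile
\State return the roots $\alpha_i$ of $P_{\hat G}$ in $\C_-$ and the roots $\mu_i$ of $P_{\hat H}$ in $\C_+$
\end{algorithmic}
\end{algorithm}

In the next theorem the input is either a pair of matrices with $M$ and $-N$ dissipative, or a pair of sets $\cE\subset\C_-$, $\cF\subset\C_+$ that are finite unions of points, segments and polygons. All entries and vertices have rational real and imaginary parts.

\begin{theorem}\label{thm:poly}
Let $Z_k>0$ and $0<\varepsilon\le1$. Shifts for which the function \eqref{eq:r} satisfies $\zeta(r)\le(1+\varepsilon)Z_k$ can be computed deterministically with a number of bit operations that is polynomial in the input length, $k$ and $\log(1/\varepsilon)$.
\end{theorem}
\begin{proof}
We show that polynomially many digits suffice in each step of Algorithm~\ref{alg:main}. Write ``poly'' for a polynomial in the three parameters. By the maximum principle polygons may be replaced by their boundaries. Scale so that $\|M\|,\|N\|\le1$. Then $\|\ff(M)\|,\|\ff(N)\|\le\sqrt{k+1}\,\|\ff\|$ on $\Pi_k$.

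There are rational numbers $\delta,\beta\in[2^{-\mathrm{poly}},1]$ such that $M+M^*\le-2\delta I$, $N+N^*\ge2\delta I$ and
\[
\|\ff(M)\|,\ \|\ff(N)\|\ge\beta\|\ff\|\qquad(\ff\in\Pi_k).
\]
Indeed, a positive definite rational matrix of polynomial bit size has smallest eigenvalue at least $2^{-\mathrm{poly}}$. For $\beta$ apply this to the Gram matrix of $I,M,\dots,M^k$, or of the monomials on $k+1$ rational points of the set, and likewise for $N$. It follows that $\beta^2/(k+1)\le Z_k\le1$.

For $\Real\mu\ge0$ the smallest singular value of $M-\mu I$ is at least $\max\{\delta,|\mu|-1\}\ge\delta(1+|\mu|)/3$. With $\gamma=(\delta/3)^k$, factorization gives
\begin{equation}\label{eq:gamma}
\|\fq(M)^{-1}\|\le\frac1{\gamma\|\fq\|},\qquad
\|\fp(N)^{-1}\|\le\frac1{\gamma\|\fp\|}
\end{equation}
whenever $\fq$ has no root in $\C_-$ and $\fp$ has no root in $\C_+$.

Scale the optimal pair so that \eqref{eq:quad} holds with $t=Z_k$ and $\|\fp\|^2+\|\fq\|^2=1$. Then $\beta\|\fp\|\le\sqrt{k+1}\,\|\fq\|$, and the same holds with $\fp$ and $\fq$ exchanged. Both squared norms are therefore at least $\beta^2/(2k+2)$. Put
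\[
\eta=\frac{\varepsilon\beta^2}{3(k+1)}\le\frac{\varepsilon Z_k}{3},\qquad
\rho=\frac{\eta\gamma^2\beta^2}{2k+2}\ge2^{-\mathrm{poly}} .
\]
For $t\ge Z_k+\eta$, the rank-one Gram matrices of the optimal pair have margin at least $\rho$ by \eqref{eq:gamma}.

For $t\le2$ the function $m_t$ has Lipschitz constant $O(k)$. It can be evaluated to polynomially many digits in polynomial time, since this requires smallest eigenvalues, or minima of polynomials of degree $2k$ on segments. The set $\mathcal D$ lies in the unit ball of the Frobenius norm and contains a ball of radius $1/\mathrm{poly}$. The ellipsoid method \cite[Ch.~4]{GLS} maximizes such a concave function in time polynomial in the dimension and the number of digits. So we can find a rational point of $\mathcal D$ whose margin is within $\rho/4$ of the maximum. Evaluate this margin with error at most $\rho/8$, and accept $t$ if the result is at least $\rho/2$.

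Every $t\ge Z_k+\eta$ is accepted, and every accepted point has margin at least $\rho/4$. The bisection therefore ends with $t_+\le Z_k+2\eta$ and a pair $(\hat G,\hat H)$ with this margin. Add $2^{-\mathrm{poly}}I$ to both matrices, keeping the margin positive. Lemma~\ref{lem:round} then gives a function with $\zeta\le t_+$.

After this addition $P_{\hat G}(\mathrm{i}\omega)$ and $P_{\hat H}(\mathrm{i}\omega)$ are at least $2^{-\mathrm{poly}}(1+\omega^{2k})$. So both polynomials have degree $2k$, and their roots have modulus at most $2^{\mathrm{poly}}$ and distance at least $2^{-\mathrm{poly}}$ from the imaginary axis. The roots can be computed to polynomially many digits in polynomial time \cite{Pan}. By \eqref{eq:gamma} this accuracy suffices to change $\zeta$ by at most $\eta$. In total $\zeta(r)\le Z_k+3\eta\le(1+\varepsilon)Z_k$.
\end{proof}

The theorem concerns bit complexity. In floating point arithmetic the monomials should be replaced by a better conditioned basis of $\Pi_k$. We do not analyse rounding errors and report no experiments.

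\subsection{Several shifts at once for Riccati ADI}
In terms of one Gram matrix $H\ge0$, $H\ne0$, condition \eqref{eq:ricsos} becomes the linear matrix inequality
\begin{equation}\label{eq:riclmi}
\sum_{j,l=0}^k(-1)^{j+l}\,\overline{H_{jl}}\,M^jS(M^*)^l\le\sum_{j,l=0}^kH_{jl}\,M^jT_\sigma(M^*)^l ,
\end{equation}
with the notation of Section~\ref{sec:ric}. For $0<\sigma\le1$ it is solvable if and only if at most $k$ shifts achieve $e(s)\le\sigma$, and then $s(P_H)$ does so. After some steps with result $X_i$ have been taken, $S$ may be replaced by $\Phi(X-X_i)$, which satisfies the same Lyapunov inequality by \eqref{eq:lin}. This gives the jointly optimal next $k$ shifts.

The data of \eqref{eq:riclmi} depend on $X$. For a large equation one would apply it to a small projected residual equation, as the Hamiltonian strategy of \cite{RADI} does for a single shift. Alternatively one can apply Algorithm~\ref{alg:main} to an enclosure of the closed-loop spectrum. Both routes deliver the groups of shifts asked for in \cite{BF}. Our results show that these are optimal for the chosen model. They say nothing about the quality of the projection or the enclosure.

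\section{Discussion}\label{sec:disc}
\subsection{Sets without separation}
Problem \eqref{eq:zol} makes sense for any two disjoint compact sets. In this generality the conclusions of Theorems~\ref{thm:main} and~\ref{thm:poly} fail. The construction below uses the root-flipping ambiguity known from one-dimensional phase retrieval.

\begin{theorem}\label{thm:hard}
For every $k\ge2$ there are disjoint finite sets $\cE,\cF\subset\mathbb R$ with $0<Z_k<1$ for which \eqref{eq:zol} has exactly $2^{k-1}$ minimizers up to constant factors. For arbitrary disjoint finite subsets of $\mathbb Q+\mathrm i\mathbb Q$ it is NP-hard to compute $Z_k$ within a factor $1+\varepsilon$, with $\varepsilon$ given in binary.
\end{theorem}
\begin{proof}
Let $w_1,\dots,w_{k-1}$ be positive integers with sum $w$. It is NP-complete to decide whether $\sum_j\chi_jw_j=0$ for some signs $\chi_j=\pm1$ \cite{GJ}. Put $\theta=1/(20k^4w^2)$ and $d_j=(4j^2+1)\theta w_j\le4k^2\theta w$, and let
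\[
r_\chi(z)=\frac{z\prod_{j=1}^{k-1}(z-2j-\mathrm i\chi_jd_j)}{\prod_{j=1}^{k}(z-2j+1)} .
\]
On the real axis $|r_\chi|^2=U_0/V_0$, with coprime monic polynomials $U_0,V_0$ of degree $2k$ that do not depend on $\chi$.

\emph{Values at $\pm\mathrm i$.} Pairing each nonreal zero with a neighbouring pole gives
\[
\frac1{2k}\le|r_\chi(\pm\mathrm i)|\le\frac1{\sqrt2},\qquad
|r_\chi(2j)|\le2jd_j<\frac1{2k}\quad(1\le j<k).
\]
The product $\tau_0^2=|r_\chi(\mathrm i)r_\chi(-\mathrm i)|$ does not depend on $\chi$, and
\[
\log\frac{|r_\chi(-\mathrm i)|}{|r_\chi(\mathrm i)|}
=\sum_j\chi_j\artanh\frac{2d_j}{4j^2+1+d_j^2}.
\]
This sum differs from $2\theta\sum_j\chi_jw_j$ by at most $4\theta\sum_jw_jd_j^2\le\theta/2$. Hence $\max|r_\chi(\pm\mathrm i)|$ is at most $\tau_0e^{\theta/4}$ if $\sum_j\chi_jw_j=0$, and at least $\tau_0e^{3\theta/4}$ otherwise. Fix a rational $\tau$ of polynomial bit size between $\tau_0e^{\theta/3}$ and $\tau_0e^{2\theta/3}$. Then $1/(2k)<\tau<3/4$.

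\emph{The real sets.} Since $|r_\chi(\infty)|=1$, the intermediate value theorem provides real points $x_0<x_1<\dots<x_{4k+1}$ with the following properties. We have $x_1=0$ and $x_{4j}=2j-1$ for $1\le j\le k$. At the other points of even index $|r_\chi|=\tau$, and these form $\cE$. At the other points of odd index $|r_\chi|=2$, and these form $\cF$. Thus $\zeta(r_\chi)=\tau/2$ for all $\chi$.

Let $r=\fp/\fq$ satisfy $\zeta(r)\le\tau/2$, scaled so that $|r|\le\tau$ on $\cE$ and $|r|\ge2$ on $\cF$. Let $U,V$ be the polynomials that equal $|\fp|^2,|\fq|^2$ on $\mathbb R$. Then $D=UV_0-U_0V\in\Pi_{4k}$ satisfies $(-1)^lD(x_l)\le0$ for all $l$. Its divided difference of order $4k+1$ vanishes:
\begin{equation}\label{eq:dd}
\sum_{l=0}^{4k+1}\frac{D(x_l)}{\prod_{i\ne l}(x_l-x_i)}=0 .
\end{equation}
All terms have the same sign, so $D=0$. Hence $r$ is a unimodular multiple of some $r_\chi$. This proves the first statement.

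\emph{The reduction.} Replace the points of $\cE$ and $\cF$ by rational numbers within distance $\eta$, and add $\pm\mathrm i$ to $\cE$. Below, $K_0$ and the changing constant $K$ are at most $2^{\mathrm{poly}}$ in the length of the input $(w_j)$ and independent of $\eta$. The $x_l$ are distinct roots of one rational polynomial of polynomial bit size. So they have modulus at most $K$ and mutual distance at least $1/K$, and they can be approximated in polynomial time.

If $\sum_j\chi_jw_j=0$ for some $\chi$, then $r_\chi$ shows $Z_k\le(1+K_0\eta)\tau/2$. Conversely let $\zeta(r)\le(1+2K_0\eta)\tau/2$. Scale so that $\min_{\cF}|r|=2$ and $\|U\|^2+\|V\|^2=1$. Now $(-1)^lD(x_l)\le K\eta$ for all $l$. By \eqref{eq:dd} we get $|D(x_l)|\le K\eta$, and interpolation gives $\|D\|\le K\eta$.

The linear map $(U,V)\mapsto D$ has rational entries of polynomial bit size, and its kernel is spanned by $(U_0,V_0)$. Its smallest nonzero singular value is at least $1/K$. So $(U,V)$ is within $K\eta$ of a multiple of $(U_0,V_0)$. For small $\eta$ the roots then agree up to $K\eta^{1/(2k)}$ by Hölder continuity. The roots of $U$ are those of $\fp$ and their conjugates, and likewise for $V$ and $\fq$. Hence for some $\chi$ the numbers $|r(\pm\mathrm i)|$ and $|r_\chi(\pm\mathrm i)|$ differ by at most $K\eta^{1/(2k)}$.

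For a suitable $\eta=2^{-\mathrm{poly}}$ this yields $\max|r_\chi(\pm\mathrm i)|<\tau_0e^{3\theta/4}$, so $\sum_j\chi_jw_j=0$. Computing $Z_k$ with $\varepsilon=K_0\eta/10$ therefore decides the partition problem.
\end{proof}

\subsection{Related problems}
Zolotarev's fourth problem asks for the best uniform approximation of type $(k,k)$ to the function that equals $-1$ on $\cE$ and $1$ on $\cF$. It arises in sign function methods. Its solutions correspond to the normalized solutions of \eqref{eq:zol} under a Möbius transformation of the values \cite{IT}. For separated sets with $Z_k>0$, Theorem~\ref{thm:main} therefore describes all of them. They arise from the single function \eqref{eq:r}, with only the phase of its constant factor left free.

Lemma~\ref{lem:round} and Theorem~\ref{thm:main} do not use that $\fp$ and $\fq$ have the same degree bound. For sets separated by a line they also cover the unequal degrees used in \cite{BW}.

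The results do not extend to the residual norm, which is minimized in \cite{BKS,Ku}. Take $A=\diag(-1,-100)$, $B=0$, $C=[1,1]$ and one shift $\mu$. The residual norm $\|b_{\{\mu\}}(A^*)C^*\|^2$ is less than one for $\mu=1$ and for $\mu=100$. For $|\mu|=10$ it is at least $2(9/11)^2>1$. So this objective has a disconnected sublevel set, while the error for the same equation has a single local minimizer by Theorem~\ref{thm:ric}.

\section{Conclusion}\label{sec:concl}
The ADI parameter problem for complex spectra is quasiconvex once the shifts are encoded by nonnegative polynomials on the separating line. This gives uniqueness of the optimal shifts, excludes other local minimizers and leads to an exact semidefinite formulation that can be solved in polynomial time. The argument applies to nonnormal dissipative matrices and, through a linearizing transformation, to the error of Riccati ADI for every stabilizable and detectable system.

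For separated sets the Zolotarev number is exactly the worst relative error of the best rank-$k$ approximation to the solution. For general sets its computation is NP-hard. It remains to develop a floating point implementation and to determine how well optimal shifts for a projected equation serve the large one.

\end{document}
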